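\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Factorization of the Heat Kernel of Relativistic Stable Processes\\ in Exterior Open Sets of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to multiplicative constants, the transition density of a relativistic $\alpha$-stable process killed on a compact subset of $\R^d$. The result covers every $d\ge1$, including the recurrent dimensions $d=1,2$, and the upper and lower bounds contain the same exponential factor. The density is comparable to the free density times two survival probabilities, evaluated at an explicit time that depends on $t$ and $|x-y|$. A correction is needed when $d=1$ and the two points lie on opposite sides of the compact set. For large times the compact set is arbitrary. For exterior $C^{1,1}$ open sets we obtain explicit estimates for all $t>0$, uniform in the mass $m\in(0,M]$, and we deduce Green function estimates for $d=1,2$.
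\end{abstract}

\section{Introduction}

Fix $d\ge1$ and $\alpha\in(0,2)$. Given a mass $m>0$, put $\mu:=m^{1/\alpha}$ and let $X^m$ be the relativistic $\alpha$-stable process in $\R^d$, that is, the L\'evy process generated by $m-(\mu^2-\Delta)^{\alpha/2}$. Its transition density is written $p^m(t,x-y)$. For an open set $D$, let $\tau^m_D$ be the exit time from $D$, let $p^m_D(t,x,y)$ be the transition density of the process killed at $\tau^m_D$, and let $\delta_D(x):={\rm dist}(x,D^c)$. We call $D$ exterior if $D^c$ is compact. The notion of a $C^{1,1}$ open set with characteristics $(r_0,\Lambda_0)$ is that of \cite{CKS}. For $d=1$ it means that the components of $D$ and of $D^c$ are intervals of length at least $r_0$.

Estimates of $p^m_D$ in $C^{1,1}$ open sets for bounded times are due to Chen, Kim and Song \cite{CKS1}. For exterior sets, the same authors treated all times in \cite{CKS}, following work of Chen and Tokle \cite{CT} on stable processes. Their result can be stated as follows. Put
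$$
b_t(x):=\Big(1\wedge\frac{\delta_D(x)}{1\wedge t^{1/\alpha}}\Big)^{\alpha/2}.
$$

\begin{thm}[{\cite[Theorems 1.2 and 2.1]{CKS}}]\label{T:old}
Let $d\ge3$ and let $D$ be a $C^{1,1}$ open set with $D^c\subset B(0,R)$. There is $c=c(d,\alpha,M,r_0,\Lambda_0,R)>1$ such that for $m\in(0,M]$, $t>0$ and $x,y\in D$,
$$
c^{-1}b_t(x)b_t(y)\,p^m\big(t,c(x-y)\big)\le p^m_D(t,x,y)\le c\,b_t(x)b_t(y)\,p^m\big(t,(x-y)/c\big).
$$
\end{thm}

K.-Y. Kim \cite{K} extended this to $C^{1,\eta}$ sets and to a wider class of jump kernels. For exponentially decaying kernels her result also requires $d\ge3$, and its two bounds also have different exponential rates.

The factorization of a Dirichlet heat kernel into the free kernel and two survival probabilities was proved for stable processes in fat open sets by Bogdan, Grzywny and Ryznar \cite{BGR1}. Bounded time results for more general processes are in \cite{BGR2,CKS2,GKK}. The results for all times in exterior sets of \cite{BGR2}, and those of \cite{GR} for $d=1$, assume a global scaling condition with upper index less than $2$, which $X^m$ does not satisfy. For diffusions, the recurrent case was treated by Grigor'yan and Saloff-Coste \cite{GS}. Uchiyama obtained finer results for Brownian motion killed on a bounded set \cite{U1} and for one-dimensional random walks killed on a finite set \cite{U2}.

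Theorem \ref{T:old} has three limitations. It excludes the recurrent dimensions, the ratio of its two bounds is unbounded, and it needs a smooth boundary. The purpose of this paper is to remove all three. Define
$$
\Phi_m(r):=r^\alpha\vee\mu^{2-\alpha}r^2,\qquad \ell_m:=\Phi_m^{-1},\qquad
T_m(t,r):=t\wedge\Big(\frac1m\vee\frac{mt^2}{(\mu r)^2}\Big).
$$
Heuristically, $T_m(t,|x-y|)$ is the length of time during which the bridge from $x$ to $y$ of duration $t$ resembles the unconditioned process. We say that $D$ is \emph{$(\kappa,r)$-fat at $x$} if $B(A,\kappa r)\subset D$ for some $A$ with $|A-x|\le r/\kappa$. If $D^c\subset B(0,R)$, this holds at every point whenever $r\ge R$ and $\kappa\le1/2$. Our main result is the following.

\begin{thm}\label{T:main}
Let $d\ge1$, $M\ge1$ and $\kappa\in(0,1/2]$. Let $m>0$, $\rho:=(M/m)^{1/\alpha}$, and let $D$ be an open set with $D^c\subset B(0,\rho)$. For $x,y\in D$ with $|x|\le|y|$, put
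$$
x_*:=\begin{cases}6\rho\,x/|x|&\text{if } d=1,\ xy<0\text{ and }|x|>6\rho,\\ x&\text{otherwise.}\end{cases}
$$
If $t>0$ and $D$ is $(\kappa,t^{1/\alpha})$-fat at $x$ and $y$, then, with $T:=T_m(t,|x-y|)$,
\begin{equation}\label{e:main}
p^m_D(t,x,y)\asymp\P_{x_*}(\tau^m_D>T)\,\P_y(\tau^m_D>T)\,p^m(t,x-y).
\end{equation}
The constants depend only on $d,\alpha,M,\kappa$. In particular, if $D^c$ is any compact subset of $B(0,R)$ and $mR^\alpha\le M$, then \eqref{e:main} holds for all $t\ge R^\alpha$, with constants depending only on $d,\alpha,M$.
\end{thm}

Remark \ref{R:sharp} shows that $T$ cannot be replaced by $t$, that the constants must depend on $M$, and that fatness cannot be omitted for small $t$. The next two theorems estimate the factors in \eqref{e:main}. For $\alpha=1$, the first of them also follows from the classical formula for $p^m$ in terms of Bessel functions.

\begin{thm}\label{T:free}
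Let $N:=mt+\mu|x|$ and
$$
\Lambda(t,r):=\max_{0\le\xi\le1}\big\{\xi r-t\big(1-(1-\xi^2)^{\alpha/2}\big)\big\}.
$$
With constants depending only on $d$ and $\alpha$, we have $p^m(t,x)\asymp t(t^{1/\alpha}+|x|)^{-d-\alpha}$ if $N\le1$, and
$$
p^m(t,x)\asymp\frac{\mu^d\,mt}{N^{(d+\alpha+1)/2}}\Big(1+\frac{mt}{N^{\alpha/2}}\Big)^{\frac{\alpha-1}{2-\alpha}}e^{-\Lambda(mt,\mu|x|)}\qquad\text{if }N\ge1.
$$
\end{thm}

\begin{thm}\label{T:surv}
Let $D$ be an open set with $D^c\subset B(0,R)$, and let $mR^\alpha\le M$. Put
$$
{\cal R}:=\inf_\nu\iint\Big(\int_{|z-w|}^{2R}s^{\alpha-d-1}ds\Big)\nu(dz)\nu(dw),\qquad
h(r):={\cal R}+\int_R^{2R+r}\frac{\Phi_m(s)}{s^{d+1}}ds,
$$
where $\nu$ runs over the probability measures on $D^c$. For $t\ge R^\alpha$ and $x\in D$,
$$
\P_x(\tau^m_D>t)\asymp\P_x(\tau^m_D>R^\alpha)\,\frac{h(|x|\wedge\ell_m(t))}{h(\ell_m(t))},
$$
with constants depending only on $d,\alpha,M$. The quotient is read as $1$ if ${\cal R}=\infty$.
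\end{thm}

For smooth sets everything becomes explicit. Let $H_m(r):=\int_1^{2+r}\Phi_m(s)s^{-d-1}ds$. Uniformly in $m\in(0,M]$,
$$
H_m(r)\asymp\begin{cases}1&\text{if }d\ge3,\\ 1+\mu^{2-\alpha}\log(2+r)&\text{if }d=2,\\ \int_1^{2+r}s^{\alpha-2}ds+\mu^{2-\alpha}r&\text{if }d=1.\end{cases}
$$

\begin{thm}\label{T:C11}
Let $d\ge1$ and let $D$ be a $C^{1,1}$ open set with $\emptyset\ne D^c\subset B(0,R)$. Let $m\in(0,M]$, $t>0$ and $x,y\in D$ with $|x|\le|y|$. Put $\delta_*:=\delta_D(x)\wedge\mu^{-1}$ if $d=1$ and $xy<0$, and $\delta_*:=\delta_D(x)$ otherwise. Then, with $L:=\ell_m(T_m(t,|x-y|))$,
$$
p^m_D(t,x,y)\asymp b_t(x)b_t(y)\,\frac{H_m(\delta_*\wedge L)\,H_m(\delta_D(y)\wedge L)}{H_m(L)^2}\;p^m(t,x-y).
$$
The constants depend only on $d,\alpha,M,r_0,\Lambda_0,R$.
\end{thm}

For $d\ge3$ this says that $p^m_D(t,x,y)\asymp b_t(x)b_t(y)p^m(t,x-y)$. The Green function $G^m_D:=\int_0^\infty p^m_D\,dt$ was estimated for $d\ge3$ in \cite[Theorem 1.3]{CKS}. Integrating Theorem \ref{T:C11} in $t$ settles the other two dimensions.

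\begin{thm}\label{T:green}
In the setting of Theorem \ref{T:C11}, if $d\le2$ and $x\ne y$, then
$$
G^m_D(x,y)\asymp\int_{|x-y|\wedge1}^1\Big(1\wedge\frac{\delta_D(x)}s\Big)^{\alpha/2}\Big(1\wedge\frac{\delta_D(y)}s\Big)^{\alpha/2}\frac{ds}{s^{d+1-\alpha}}+b_1(x)b_1(y)H_m(\delta_*).
$$
\end{thm}

The last term does not decay as $|x-y|\to\infty$. So when $\alpha<d\le2$, letting $m\downarrow0$ does not recover the Green function of the stable process.

As in \cite{BGR1,CKS}, we split the time interval into two end pieces and a middle piece. Here the end pieces have length of order $T_m(t,|x-y|)$, which is short enough to change the free kernel by only a bounded factor. The middle piece is handled by subordination and Brownian bridges. The end pieces are handled by moment estimates that do not involve the shape of $D^c$.

Section \ref{S:2} contains the proof of Theorem \ref{T:free} and an upper bound valid in every open set. Section \ref{S:3} gives interior lower bounds. Lower bounds up to the boundary are proved in Section \ref{S:4} for small times and in Section \ref{S:5} for large times. Section \ref{S:6} treats the case $x_*\ne x$. Theorems \ref{T:C11} and \ref{T:green} are proved in Section \ref{S:7}.

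We write $f\lesssim g$ if $f\le cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. In Sections \ref{S:2}--\ref{S:6}, constants may depend on $d,\alpha,M$ and on the parameters fixed in the statement at hand, but never on $D$. References to \cite{CKS} use the numbering of its arXiv version of December 2011.

\section{Basic properties and upper bound estimates}\label{S:2}

By scaling, $p^m_D(t,x,y)=\mu^dp^1_{\mu D}(mt,\mu x,\mu y)$. Since the constants in Theorems \ref{T:main}--\ref{T:surv} do not depend on $D$, it suffices to prove these theorems for $m=1$. \emph{Through Section \ref{S:6} we take $m=1$ and drop it from the notation.} Thus $\rho=M^{1/\alpha}\ge1$ and
$$
\Phi(r)=r^\alpha\vee r^2,\qquad\ell(t)=t^{1/\alpha}\wedge t^{1/2},\qquad T(t,r)=t\wedge(1\vee t^2/r^2).
$$
Radial functions of $x$ are also written as functions of $r=|x|$. The killed process is $X^D$, and $p_D(t,x,y):=0$ unless $x,y\in D$.

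We use the following known facts; see \cite[Section 2]{CKS}, \cite{CKK}, \cite[Theorem 4.1]{CKS1} and \cite{R}. The L\'evy density $j$ is radially decreasing, and
\begin{equation}\label{e:j}
j(r)\asymp r^{-d-\alpha}(1+r)^{(d+\alpha-1)/2}e^{-r}.
\end{equation}
For each fixed $T_0>0$,
\begin{equation}\label{e:small}
p(t,r)\asymp t^{-d/\alpha}\wedge tj(r)\qquad\text{for }t\le T_0.
\end{equation}
For $t\ge1$ we have $p(t,r)\lesssim t^{-d/2}e^{-c(r\wedge r^2/t)}$. For all $t>0$ and each fixed $a$,
\begin{equation}\label{e:near}
\sup_rp(t,r)\lesssim\ell(t)^{-d},\qquad p(t,r)\asymp\ell(t)^{-d}\quad\text{for }r\le a\ell(t).
\end{equation}
The L\'evy system formula states that for a stopping time $\sigma$ and a Borel function $f\ge0$ vanishing when its last two arguments agree,
$$
\E_x\sum_{s\le\sigma}f(s,X_{s-},X_s)=\E_x\int_0^\sigma\!\!\int f(s,X_s,w)j(X_s-w)\,dw\,ds.
$$
If $U\subset D$ is open, $x\in U$ and $y\notin\overline U$, the strong Markov property gives
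\begin{equation}\label{e:hunt}
p_D(t,x,y)=\E_x\big[p_D(t-\tau_U,X_{\tau_U},y);\ \tau_U<t\big].
\end{equation}

Let $\beta:=\alpha/2$. We may write $X_t=W_{\zeta_t}$, where $W$ is the Brownian motion with density $g(u,r):=(4\pi u)^{-d/2}e^{-r^2/(4u)}$ and $\zeta$ is an independent subordinator. The density of $\zeta_t$ is $\eta(t,u)=e^{t-u}\theta(t,u)$, where $\theta(t,\cdot)$ is the stable density with Laplace transform $e^{-t\lambda^\beta}$. Hence $p(t,r)=\int_0^\infty g(u,r)\eta(t,u)du$ is decreasing in $r$.

\medskip\noindent{\bf Proof of Theorem \ref{T:free}.}
The case $N=t+r\le1$ follows from \eqref{e:small}, so let $N\ge1$. Put
$$
\gamma:=\beta/(1-\beta),\qquad b:=(1-\beta)\beta^\gamma,\qquad w(u):=(tu^{-\beta})^{1/(1-\beta)}.
$$
The function $\theta(1,\cdot)$ is positive and continuous. Its asymptotics at $0$ and $\infty$ (see \cite[Section 2.5]{Z}) and scaling give $u\theta(t,u)\asymp w^{1-\beta}(1+w)^{\beta-1/2}e^{-bw}$. Therefore
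$$
u\,g(u,r)\eta(t,u)\asymp P(u)e^{t-F(u)},
$$
where
$$
P(u):=u^{-d/2}w^{1-\beta}(1+w)^{\beta-1/2},\qquad F(u):=u+\frac{r^2}{4u}+bw(u).
$$
The minimizer $u_0$ of $F$ satisfies $\xi_0^2+\lambda_0=1$, where $\xi_0:=r/(2u_0)$ and $\lambda_0:=(\beta t/u_0)^{1/(1-\beta)}$. Consequently
\begin{equation}\label{e:u0}
u_0\asymp t+r,\qquad\xi_0=\xi_0(t,r)\lesssim1\wedge(r/t).
\end{equation}
For $\xi\in[0,1]$ and $\lambda=1-\xi^2$, Young's inequality gives $r^2/(4u)\ge\xi r-\xi^2u$ and $bw(u)\ge t\lambda^\beta-\lambda u$. Both are equalities at $(u,\xi)=(u_0,\xi_0)$. So $F(u_0)=t+\Lambda(t,r)$, and the maximum defining $\Lambda$ is attained at $\xi_0$.

Let $\chi(v):=e^v-1-v$, $a_1:=r^2/(4u_0)$ and $a_2:=bw(u_0)$. Then $a_1+\gamma a_2=u_0$, and so
$$
F(u_0e^v)-F(u_0)=u_0\chi(v)+a_1\chi(-v)+a_2\chi(-\gamma v).
$$
This is $\gtrsim u_0v^2$ for all $v\in\R$, and $\lesssim u_0v^2$ for $|v|\le1$. Also $|\log(P(u_0e^v)/P(u_0))|\lesssim|v|$ and $u_0\gtrsim1$. Substituting $u=u_0e^v$, we obtain
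\begin{equation}\label{e:laplace}
p(t,r)\asymp\int_{u_0}^{2u_0}g(u,r)\eta(t,u)du\asymp P(u_0)u_0^{-1/2}e^{-\Lambda(t,r)}.
\end{equation}
Since $u_0\asymp N$, this is the assertion.\qed

\begin{lemma}\label{L:reg}
Fix $a\ge1$. Let $t>0$, $r\ge0$, $T:=T(t,r)$ and $\ell:=\ell(T)$.
\begin{description}
\item{\rm(i)} If $s\ge0$, and either $t\ge2$ or $s\le aT$, then $p(t+s,r)\lesssim e^{cs/T}p(t,r)$.
\item{\rm(ii)} If $t/2\le t'\le t$, $t-t'\le aT$ and $r'\le r+a\ell$, then $p(t',r')\gtrsim p(t,r)$.
\end{description}
\end{lemma}

\pf For $t\le2$ we have $T\asymp t$, and both claims follow from \eqref{e:j} and \eqref{e:small}. Let $t\ge2$, so that $1/\ell=T^{-1/2}=t^{-1/2}\vee(1\wedge r/t)$. Note that $1-(1-\xi^2)^\beta\le\xi^2$.

(i) By \eqref{e:u0}, $\xi_0(t,r)\lesssim1/\ell$. Using this value of $\xi$ in the definition of $\Lambda(t+s,r)$ gives $\Lambda(t+s,r)\ge\Lambda(t,r)-cs/T$. The algebraic factor in Theorem \ref{T:free} grows by at most $c(1+s/t)^c$.

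(ii) By monotonicity we may take $r'=r+a\ell$. As $\ell^2\le t$, \eqref{e:u0} gives $\xi':=\xi_0(t',r')\lesssim1/\ell$. Hence
$$
\Lambda(t,r)\ge\Lambda(t',r')-a\ell\xi'-aT\xi'^2\ge\Lambda(t',r')-c.
$$
The algebraic factors are comparable, since $t'\asymp t$ and $t'+r'\asymp t+r$.\qed

Take $\varphi\in C^2_b(\R^d)$ with $\varphi\ge0$, $\varphi(0)=0$ and $\varphi=1$ outside $B(0,1)$. The generator applied to $\varphi((\cdot-x)/r)$ is bounded by $c\int(1\wedge|v|^2/r^2)j(v)dv\lesssim1/\Phi(r)$. So Dynkin's formula yields, for $x\in D$ and $\sigma:=\tau_{D\cap B(x,r)}$,
\begin{equation}\label{e:dynkin}
\P_x(\sigma\le s,\ X_\sigma\in D)\lesssim\E_x[\sigma\wedge s]/\Phi(r).
\end{equation}
In particular, $\P_0(\tau_{B(0,r)}\le s)\lesssim s/\Phi(r)$.

\begin{lemma}\label{L:harn}
Fix $a\ge1$. Let $T>0$ and $\ell:=\ell(T)$.
\begin{description}
\item{\rm(i)} Let $s>0$, $T\le s'-s\le aT$ and $|z-z'|\le a\ell$. If $|z|\ge\ell$ or $s\ge T$, then $p(s,z)\lesssim p(s',z')$.
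\item{\rm(ii)} If $|z|\ge\ell$, then $Tj(z)\lesssim p(T,z)$.
\end{description}
\end{lemma}

\pf If $|z|<\ell$ and $s\ge T$, then (i) follows from \eqref{e:near}. Let $|z|\ge\ell$ and $z_0:=z-\ell z/(2|z|)$. For $v\in B(z_0,\ell/2)$ we have $p(s,v)\ge p(s,z)$ and $p(s'-s,z'-v)\gtrsim\ell^{-d}$. The semigroup property now gives (i).

For (ii), let $B:=B(0,\ell/4)$ and $B':=B(z_0,\ell/4)$. These balls are disjoint, and $|v-w|\le|z|$ for $v\in B$, $w\in B'$. By \eqref{e:hunt}, \eqref{e:near} and the L\'evy system,
$$
p(T,z)\gtrsim\ell^{-d}\,\P_0(\tau_B\le T/2,\ X_{\tau_B}\in B')\gtrsim j(z)\,\E_0[\tau_B\wedge(T/2)].
$$
The last expectation is $\gtrsim T$ by \eqref{e:dynkin}.\qed

It is convenient to work with the averaged survival probability
$$
Q_T(x):=T^{-1}\E_x[\tau_D\wedge T]\ \ge\ \P_x(\tau_D>T),\qquad x\in D,
$$
extended by zero to $D^c$. Since $Q_T$ decreases and $TQ_T$ increases in $T$, we have $Q_{aT}\asymp Q_T$ for fixed $a>0$.

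\begin{lemma}\label{L:up}
Let $D$ be open, $T>0$ and $\ell:=\ell(T)$. Then
\begin{align}
p_D(s,x,z)&\lesssim Q_T(x)\,p(3T,x-z)&&\text{if }s\le T\text{ and }|x-z|\ge3\ell,\label{e:up1}\\
p_D(s,x,z)&\lesssim Q_T(x)\,p(s+2T,x-z)&&\text{if }s\ge T.\label{e:up2}
\end{align}
\end{lemma}

\pf To prove \eqref{e:up1}, apply \eqref{e:hunt} with $U:=D\cap B(x,\ell)$, and put $\sigma:=\tau_U$. If $|X_\sigma-x|\le2\ell$, then $p(s-\sigma,X_\sigma-z)\lesssim p(3T,x-z)$ by Lemma \ref{L:harn}(i). By \eqref{e:dynkin}, this event contributes $\lesssim Q_T(x)p(3T,x-z)$. By the L\'evy system and Lemma \ref{L:harn}(ii), the complementary event contributes at most
$$
\E_x\int_0^{\sigma\wedge s}\!\!\int_{|w-x|>2\ell}j(X_q-w)p(s-q,w-z)\,dw\,dq\lesssim\frac1T\,\E_x\int_0^{\sigma\wedge s}p(T+s-q,X_q-z)\,dq.
$$
The last integrand is $\lesssim p(3T,x-z)$ by Lemma \ref{L:harn}(i). This proves \eqref{e:up1}.

By the semigroup property, it suffices to prove \eqref{e:up2} for $s=T$. By \eqref{e:up1}, we may also assume $|x-z|<3\ell$. Then \eqref{e:near} gives $p_D(T,x,z)\lesssim\P_x(\tau_D>T/2)\ell^{-d}\lesssim Q_T(x)p(3T,x-z)$.\qed

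\begin{prop}\label{P:up}
For every open set $D$, $t>0$ and $x,y\in D$, with $T:=T(t,|x-y|)$,
$$
p_D(t,x,y)\lesssim Q_T(x)Q_T(y)p(t,x-y).
$$
\end{prop}

\pf Split the time $t$ into pieces of length $T/3$, $t-2T/3$ and $T/3$. Applying \eqref{e:up2} to the first and the last piece gives the bound $cQ_T(x)Q_T(y)p(t+4T/3,x-y)$. Now use Lemma \ref{L:reg}(i).\qed

\section{Interior lower bound estimates}\label{S:3}

\begin{prop}\label{P:int1}
Fix $T_0>0$ and $a\in(0,1]$. If $D$ is open, $t\le T_0$ and $\delta_D(x)\wedge\delta_D(y)\ge at^{1/\alpha}$, then $p_D(t,x,y)\gtrsim p(t,x-y)$.
\end{prop}

\pf For $a=1$ this is \cite[Proposition 3.1]{CKS} combined with \eqref{e:small}. In general, let $n:=\lceil(2/a)^\alpha\rceil$, $s:=t/n$ and $B:=B(x,s^{1/\alpha})$. Then $\delta_D\ge s^{1/\alpha}$ on $B\cup\{y\}$. Apply the case $a=1$ to $n-1$ steps of duration $s$ within $B$, and to a last step from $B$ to $y$. This gives $p_D(t,x,y)\gtrsim\inf_{z\in B}p(s,z-y)\gtrsim p(t,x-y)$.\qed

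For each fixed $a>0$ we have
\begin{equation}\label{e:ball}
\inf_{t>0}\P_0\big(\tau_{B(0,a\ell(t))}>t\big)>0.
\end{equation}
This follows from Proposition \ref{P:int1} for $t\le1$, and is \cite[Lemma 3.2]{CKS} for $t\ge1$.

For large times we need a bound for Brownian bridges. Closely related estimates appear in \cite[Section 3]{U1}. We give a direct proof of the version we use.

\begin{lemma}\label{L:bridge}
Fix $a\ge1$. Let $|x|,|y|\ge15$, with $xy>0$ if $d=1$, and suppose that
$$
a^{-1}\le\sqrt u\wedge\frac u{|x-y|}\le a.
$$
Then the bridge of $W$ from $x$ to $y$ of duration $u$ avoids $\overline B(0,1)$ with probability $\gtrsim1$.
\end{lemma}

\pf Put $r:=|x-y|$. If $d=1$, the probability equals $1-e^{-(|x|-1)(|y|-1)/u}$. The claim follows because $u\le a^2\vee ar$ and $(|x|-1)(|y|-1)\ge14(14+r)$.

Let $d\ge2$. If $u/r>a$, then $a^{-2}\le u\le a^2$ and $r<a$. Join $x$ to $y$ in $\{|z|\ge15\}$ by a path of constant speed, duration $u$ and length at most $\pi r/2$. Its energy is bounded. By the Cameron--Martin formula, the bridge stays within distance $1$ of it with probability $\gtrsim1$.

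In the remaining case $v:=r/u\in[1/a,a]$. By time reversal and rotation we may assume that $|x|\le|y|$, $y-x=(r,0,\dots,0)$ and $x=(x_1,x_2,0,\dots,0)$ with $x_2\ge0$. Then $x_1\ge-r/2$. The first two coordinates of the bridge are $x_1+vs+\omega_1(s)$ and $x_2+\omega_2(s)$, where
$$
\omega_i(s)=(1-s/u)\,W_i\Big(\frac s{1-s/u}\Big)
$$
and $W_1,W_2$ are independent one-dimensional Brownian motions. The event
$$
E_i:=\{|\omega_i(s)|\le(vs+10)/10\text{ for all }s\le u\}
$$
contains $\{|W_i(s)|\le1+s/(10a)\text{ for all }s\ge0\}$, so $\P(E_i)\gtrsim1$. With $s_0:=|x_1|/v$, define
$$
I:=\begin{cases}\emptyset&\text{if }x_1\ge10,\\ [0,30/v]&\text{if }|x_1|<10,\\ [s_0/2,3s_0/2]&\text{if }x_1\le-10.\end{cases}
$$
For $s\notin I$ we have $|x_1+vs|\ge(vs+10)/5$. So on $E_1$, the first coordinate lies outside $[-1,1]$ at all positive times not in $I$. By independence, it remains to show that $x_2+\omega_2>1$ on $I\cap[0,u]$ with probability $\gtrsim1$.

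If $|x_1|<10$, then $x_2>10$, and this holds on $E_2$. If $x_1\le-10$, then $10/a\le s_0\le u/2$, and it suffices that $W_2>4$ on $[s_0/2,6s_0]$. By Brownian scaling, this has probability $\gtrsim1$.\qed

\begin{prop}\label{P:int2}
Fix $\eps\in(0,1]$. Let $D^c\subset B(0,\rho)$, $t\ge1$ and $\ell:=\ell(T(t,|x-y|))$. Suppose that $|x|\wedge|y|\ge15\rho\vee\eps\ell$, and that $xy>0$ if $d=1$. Then $p_D(t,x,y)\gtrsim p(t,x-y)$.
\end{prop}

\pf Let $r:=|x-y|$ and $R:=\rho\vee(\eps\ell/15)\asymp\ell$. Let $q(u)$ be the probability that the bridge from $x$ to $y$ of duration $u$ avoids $\overline B(0,R)$. If $W$ avoids this ball up to time $\zeta_t$, then $\tau_D>t$. Hence
$$
p_D(t,x,y)\ge\int_0^\infty q(u)g(u,r)\eta(t,u)du.
$$
For $u\in[u_0,2u_0]$, \eqref{e:u0} gives $\sqrt u\wedge(u/r)\asymp\sqrt{t+r}\wedge(1+t/r)\asymp\ell\asymp R$. So $q(u)\gtrsim1$ by Lemma \ref{L:bridge} and Brownian scaling. Now apply \eqref{e:laplace}.\qed

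\section{Small time lower bound and survival estimates}\label{S:4}

The first two results of this section use the familiar one-jump argument of \cite{BGR1,CKS2}.

\begin{lemma}\label{L:jump}
Fix $T_0>0$ and $\kappa\in(0,1)$. Let $D$ be open, $x\in D$ and $T\le T_0$. If $B(A,2b)\subset D$, $b\ge\kappa T^{1/\alpha}$ and $|A-x|\le T^{1/\alpha}/\kappa$, then
$$
\P_x\big(X^D_T\in B(A,b)\big)\gtrsim Q_T(x).
$$
\end{lemma}

\pf We may assume $b=\kappa T^{1/\alpha}$. By Proposition \ref{P:int1},
\begin{equation}\label{e:stay}
\P_z\big(X^D_s\in B(A,b)\big)\gtrsim1\qquad\text{for }z\in B(A,b),\ s\in[T/2,T].
\end{equation}
So we may assume $x\notin B(A,b)$. Let $\sigma:=\tau_{D\cap B(x,b/2)}$. By \eqref{e:dynkin},
$$
\E_x[\tau_D\wedge(T/2)]\le\E_x[\sigma\wedge(T/2)]+T\,\P_x(\sigma\le T/2,\ X_\sigma\in D)\lesssim\E_x[\sigma\wedge(T/2)].
$$
The L\'evy system and \eqref{e:j} now give
$$
\P_x\big(\sigma\le T/2,\ X_\sigma\in B(A,b/2)\big)\gtrsim T^{-1}\E_x[\sigma\wedge(T/2)]\gtrsim Q_T(x).
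$$
The strong Markov property and \eqref{e:stay} complete the proof.\qed

\begin{prop}\label{P:small}
Fix $\kappa\in(0,1)$. If $t\le2$ and the open set $D$ is $(\kappa,t^{1/\alpha})$-fat at $x,y\in D$, then $p_D(t,x,y)\gtrsim Q_t(x)Q_t(y)p(t,x-y)$.
\end{prop}

\pf Let $A_x,A_y$ be the points given by fatness, and let $b:=\kappa t^{1/\alpha}/2$. For $z\in B(A_x,b)$ and $w\in B(A_y,b)$, Proposition \ref{P:int1} and Lemma \ref{L:reg}(ii) give $p_D(t/2,z,w)\gtrsim p(t,x-y)$. Integrate this against $p_D(t/4,x,z)p_D(t/4,w,y)$ and use Lemma \ref{L:jump}.\qed

\begin{prop}\label{P:surv}
Let $D^c\subset B(0,R)$ with $R\le\rho$, and let $h$ be as in Theorem \ref{T:surv}. For $T\ge S:=R^\alpha$ and $x\in D$, with $\ell:=\ell(T)$,
$$
Q_T(x)\asymp Q_S(x)\,\frac{h(|x|\wedge\ell)}{h(\ell)}.
$$
\end{prop}

\pf Write $h={\cal R}+h_0$. Then $\ell\gtrsim R$, $h_0(0)\asymp R^{\alpha-d}$, $h_0(2r+R)\lesssim h_0(r)$ and $T\ell^{-d}\lesssim h_0(\ell)$.

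\emph{Step 1: the resolvent kernel.} Let $G_T(r):=\int_0^\infty e^{-t/T}p(t,r)dt$. Differentiating $g$ shows that $-G_T'(s)=2\pi s\,\widetilde G_T(s)$, where $\widetilde G_T$ is the same kernel in dimension $d+2$. The free Green function in that dimension is $\asymp\Phi(s)s^{-d-2}$ by \cite[(4.1)]{CKS}, and it bounds $\widetilde G_T$ from above. For $s\lesssim\ell$, integrating \eqref{e:near} over $t\in[\Phi(s),2\Phi(s)]$ gives a matching lower bound. Hence
$$
-G_T'(s)\asymp\Phi(s)s^{-d-1}\qquad\text{for }s\le3R+\ell.
$$
Also $G_T(\ell)\lesssim T\ell^{-d}$, since $G_T$ is radially decreasing with total mass $T$. It follows that
\begin{equation}\label{e:res}
\begin{aligned}
G_T(r)-G_T(2R)&\asymp\int_r^{2R}s^{\alpha-d-1}ds&&\text{for }r\le2R,\\
G_T(2R)-G_T(r)&\asymp h_0(r\wedge\ell)&&\text{for }r\ge3R.
\end{aligned}
\end{equation}

\emph{Step 2: points with $|x|\ge4R$.} We use the following classical facts; see \cite[Chapter II]{B} and \cite[Sections 2.2 and 4.2]{FOT}. There is a finite measure $\nu_T$ on $D^c$ such that $\E_xe^{-\tau_D/T}=\int G_T(x-z)\nu_T(dz)$ for all $x\in D$. Its mass $C$ satisfies
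$$
1/C=\inf_\nu\iint G_T(z-w)\nu(dz)\nu(dw),
$$
where $\nu$ runs over the probability measures on $D^c$. By \eqref{e:res}, $1/C-G_T(2R)\asymp{\cal R}$. If ${\cal R}=\infty$, then $C=0$ and $Q_T=Q_S=1$ on $D$, so assume ${\cal R}<\infty$. Since $1\wedge s\asymp1-e^{-s}$,
$$
Q_T(x)\asymp1-\E_xe^{-\tau_D/T}=C\big(1/C-G_T(2R)\big)+\int\big(G_T(2R)-G_T(x-z)\big)\nu_T(dz).
$$
By \eqref{e:res}, the right-hand side is $\asymp Ch(|x|\wedge\ell)$ if $|x|\ge4R$. If $|x|\le4R$, it is $\lesssim Ch(0)$, because $G_T(x-z)\ge G_T(5R)$. Letting $|x|\to\infty$ shows that $Ch(\ell)\asymp1$. Thus
\begin{equation}\label{e:far}
Q_T(x)\lesssim\frac{h(|x|\wedge\ell)}{h(\ell)}\quad\text{for all }x,\qquad Q_T(x)\asymp\frac{h(|x|\wedge\ell)}{h(\ell)}\quad\text{for }|x|\ge4R.
\end{equation}
For $|x|\ge4R$ we have $Q_S(x)\asymp1$ by \eqref{e:ball}, so the claim holds.

\emph{Step 3: points with $|x|\le4R$.} Here $h(|x|\wedge\ell)\asymp h(0)$. By the Markov property at time $S$,
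$$
Q_T(x)\asymp Q_{T+S}(x)\asymp\frac STQ_S(x)+\E_x\big[Q_T(X_S);\ \tau_D>S\big].
$$
The lower bound follows from \eqref{e:far} and Lemma \ref{L:jump} with $|A|=6R$ and $b=R$.

For the upper bound, $h_0(\ell)\lesssim\Phi(\ell)R^{-d}\lesssim(T/S)h_0(0)$, so $S/T\lesssim h(0)/h(\ell)$. By \eqref{e:up2} and \eqref{e:far}, the second term is $\lesssim Q_S(x)\,\E_0[h(|X_{3S}|)]/h(\ell)$. Finally, \eqref{e:dynkin} gives $\P_0(|X_{3S}|>r)\lesssim S/\Phi(2R+r)$. Therefore
$$
\E_0[h(|X_{3S}|)]=h(0)+\int_0^\infty h'(r)\P_0(|X_{3S}|>r)dr\lesssim h(0)+SR^{-d}\lesssim h(0).
$$
\qed

\section{Large time lower bound estimates}\label{S:5}

In this section and the next, $D^c$ is an arbitrary compact subset of $B(0,\rho)$. We first show that a surviving path moves away from $D^c$ with probability bounded below.

\begin{lemma}\label{L:escape}
There are constants $\eps\in(0,1]$ and $a\ge1$ such that for $T\ge1/4$ and $x\in D$,
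$$
\P_x\big(X^D_T\in{\cal A}(x,T)\big)\gtrsim Q_T(x),\qquad{\cal A}(x,T):=\{z:|z|\ge15\rho\vee\eps\sqrt T,\ |z-x|\le a\sqrt T\}.
$$
If $d=1$ and $x\ge-6\rho$, the same holds with ${\cal A}(x,T)\cap(0,\infty)$ in place of ${\cal A}(x,T)$.
\end{lemma}

\pf For $T$ in a bounded range, apply Lemma \ref{L:jump} with $b=\rho$ and $A=x+22\rho e$. Here $e$ is a unit vector with $e\cdot x=|x|$ for the first assertion, and $e=1$ for the second. It therefore suffices to treat large $T$, for which the condition $|z|\ge15\rho$ is redundant. Put $\ell:=\sqrt T$. If $|x|\ge\ell$, both assertions follow from \eqref{e:ball} for the ball $B(x,\ell/2)$.

Let $|x|\le\ell$. Write $Q:=Q_T(x)$, and let $\pi(dz):=p_D(T,x,z)dz$. Choose a convex nondecreasing $C^2$ function $\varphi$ on $[0,\infty)$ with $\varphi=0$ on $[0,\rho^2]$ and $\varphi(s)=s-2\rho^2$ for $s\ge3\rho^2$. Then $f(z):=\varphi(|z|^2)$ is convex, has bounded second derivatives, vanishes on $D^c$, and satisfies $|z|^2-2\rho^2\le f(z)\le|z|^2$. Hence, for every $z\in\R^d$, the generator of $X$ applied to $f$ is
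$$
\frac12\int\big(f(z+v)+f(z-v)-2f(z)\big)j(v)dv\ge\int(|v|^2-2\rho^2)^+j(v)dv>0.
$$
Since $X$ has all moments, Dynkin's formula applies at $\tau_D\wedge T$. It gives
$$
\int|z|^2\pi(dz)\ge\E_xf(X_{\tau_D\wedge T})\gtrsim\E_x[\tau_D\wedge T]=\ell^2Q.
$$
On the other hand, $\pi(\R^d)\le Q$. Also $\int|z|^4\pi(dz)\lesssim\ell^4Q$, by \eqref{e:up2} and the bound $\E_0|X_{3T}|^4\lesssim T^2$. H\"older's inequality now yields
$$
\int|z|\,\pi(dz)\gtrsim\ell Q.
$$
The set $\{|z|<\eps\ell\}$ contributes at most $\eps\ell Q$ to this integral, and $\{|z|>a\ell\}$ contributes at most $ca^{-3}\ell Q$. So $\pi(\eps\ell\le|z|\le a\ell)\gtrsim Q$ for suitable $\eps$ and $a$. This is the first assertion, with $a+1$ in place of $a$.

Now let $d=1$ and $\rho\le x\le\ell$. Since $X$ is a martingale,
$$
\int z\,\pi(dz)=x-\E_x[X_{\tau_D};\ \tau_D\le T]\ge0.
$$
So $\int z^+\pi(dz)\gtrsim\ell Q$, and the same truncation gives the second assertion.

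Finally let $d=1$ and $-6\rho\le x<\rho$, and put $S:=\rho^\alpha$. By Lemma \ref{L:jump}, $X^D_S\in(4\rho,6\rho)$ with probability $\gtrsim Q_S(x)$. Apply the preceding case from $z=X_S$ for the remaining time $T-S$. By Proposition \ref{P:surv} with $R=\rho$, we have $Q_S(x)Q_{T-S}(z)\gtrsim Q_T(x)$. The assertion follows after adjusting $\eps$ and $a$.\qed

\noindent{\bf Proof of Theorem \ref{T:surv}.}
We have $\P_x(\tau_D>T)\asymp Q_T(x)$ for all $T\ge R^\alpha$, by Lemma \ref{L:jump} if $T\le1$ and by Lemma \ref{L:escape} if $T\ge1$. Now apply Proposition \ref{P:surv}.\qed

\begin{prop}\label{P:large}
Let $t\ge2$ and $x,y\in D$. If $d=1$, assume that $x\wedge y\ge-6\rho$ or $x\vee y\le6\rho$. Then, with $T:=T(t,|x-y|)$,
$$
p_D(t,x,y)\gtrsim Q_T(x)Q_T(y)p(t,x-y).
$$
\end{prop}

\pf Let $r:=|x-y|$, $\ell:=\sqrt T\ge1$ and $t':=t-T/2$. Take $z\in{\cal A}(x,T/4)$ and $w\in{\cal A}(y,T/4)$. If $d=1$, we may assume by symmetry that $x\wedge y\ge-6\rho$, and we take $z,w>0$. Then $\big||z-w|-r\big|\le a\ell$.

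We claim that $T(t',|z-w|)\lesssim T$. Indeed, if $r\ge2a\ell$, then $|z-w|\ge r/2$. If $r<2a\ell$, then $r<2a\sqrt t$ and so $T\asymp t$. Thus Proposition \ref{P:int2} applies to $(t',z,w)$. Together with Lemma \ref{L:reg}(ii), it gives
$$
p_D(t',z,w)\gtrsim p(t',z-w)\gtrsim p(t,r).
$$
Integrate this against $p_D(T/4,x,z)p_D(T/4,w,y)$ and use Lemma \ref{L:escape}.\qed

\section{Points on opposite sides in dimension one}\label{S:6}

\begin{prop}\label{P:opp}
Let $d=1$, $t\ge2$, $x>6\rho$ and $y\le-x$. Put $r:=x-y$, $T:=T(t,r)$ and $Q_*:=Q_T(6\rho)$. Then
$$
p_D(t,x,y)\asymp Q_*\,Q_T(y)\,p(t,r).
$$
\end{prop}

\pf Let $\ell:=\sqrt T\ge1$. For $d=1$ and $R=\rho$ we have $h(s)={\cal R}+\rho+s$. So Proposition \ref{P:surv} and \eqref{e:ball} (the latter alone if $T\le\rho^\alpha$) give
\begin{equation}\label{e:Q}
Q_*\gtrsim\frac1\ell,\qquad Q_T(w)\lesssim(1+|w|)Q_*,\qquad Q_T(w)\lesssim Q_T(w')\ \text{ if }|w'|\ge2\rho\vee\frac{|w|}3.
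\end{equation}
Let $\sigma$ be the exit time from $(3\rho,\infty)$. We use \eqref{e:hunt} at $\sigma$, both for $p_D$ and for $p$.

\emph{Lower bound.} For $v>3\rho$ and $|w|<2\rho$ we have $j(v-w)\lesssim j(v-(w-4\rho))$. Since $y\le w-4\rho$, we also have $p(s,w-y)\le p(s,w-4\rho-y)$. By the L\'evy system, the contribution of $\{|X_\sigma|<2\rho\}$ to $p(t,r)$ is therefore at most a constant times that of $\{-6\rho<X_\sigma<-2\rho\}$. Hence
\begin{equation}\label{e:good}
p(t,r)\lesssim\E_x\big[p(t-\sigma,X_\sigma-y);\ \sigma<t,\ |X_\sigma|\ge2\rho\big].
\end{equation}
Let $s<t$, $w\le3\rho$ and $|w|\ge2\rho$. Put $T':=T(s,|w-y|)$. Proposition \ref{P:small} (if $s\le2$) or Proposition \ref{P:large} (if $s\ge2$) gives
$$
p_D(s,w,y)\gtrsim Q_{T'}(w)Q_{T'}(y)p(s,w-y).
$$
We claim that $Q_{T'}(w)Q_{T'}(y)\gtrsim Q_*Q_T(y)$. If $w\ge y/2$, then $|w-y|\ge r/4$ and $T'\le16T$. If $|y|\le\sqrt t$, then $T\ge t/4\ge T'/4$. In both cases the claim follows from \eqref{e:Q}. In the remaining case, $w$ and $y$ are at distance at least $\sqrt t/4$ from $D^c$, so both factors are $\gtrsim1$ by \eqref{e:ball}. The lower bound now follows from \eqref{e:hunt} and \eqref{e:good}.

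\emph{Upper bound.} Let $\ell_0\ge3\rho$ be a large constant, chosen at the end. If $\ell\le\ell_0$, then $Q_*\gtrsim1$ and Proposition \ref{P:up} suffices. So let $\ell>\ell_0$.

By \eqref{e:j}, $j(v-w)\lesssim e^{-|w|}j(v-w')$ for $v>3\rho$, $w<2\rho$ and $w'\in[2\rho,3\rho]$. So the L\'evy system gives, for Borel $f\ge0$,
\begin{equation}\label{e:over}
\E_x\big[f(\sigma,X_\sigma);\ X_\sigma<2\rho\big]\lesssim\E_x\Big[\int_{-\infty}^{2\rho}e^{-|w|}f(\sigma,w)dw;\ X_\sigma\in[2\rho,3\rho]\Big].
\end{equation}
With \eqref{e:Q}, this shows that $\E_x[Q_T(X_\sigma)]\lesssim Q_*$.

\emph{Case 1: $|y|\le5\ell$.} Then $p(t,r)\asymp t^{-1/2}$. Since $T\le t$, the strong Markov property gives
$$
\P_x(X_{t/2}\le0,\ \tau_D>3t/4)\le\E_x[Q_{t/4}(X_\sigma)]\lesssim Q_*.
$$
Also $\sup_vp_D(t/4,v,y)\lesssim Q_T(y)t^{-1/2}$ by \eqref{e:up2}. Hence
$$
\int_{-\infty}^0p_D(t/2,x,z)p_D(t/2,z,y)dz\lesssim Q_*Q_T(y)t^{-1/2}.
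$$
The same argument started from $y$ bounds the integral over $(0,\infty)$ by $cQ_T(-6\rho)Q_T(x)t^{-1/2}$. By \eqref{e:Q}, this is $\lesssim Q_*Q_T(y)t^{-1/2}$.

\emph{Case 2: $|y|>5\ell$.} Then $Q_T(y)\asymp1$ by \eqref{e:ball}. Fix $w'\in[2\rho,3\rho]$ and $s>0$. For $|w|\le\ell$ we have $|w-y|\ge4\ell$. So Lemma \ref{L:up}, Lemma \ref{L:harn}(i) and \eqref{e:Q} give
$$
p_D(s,w,y)\lesssim(1+|w|)\,Q_*\,p(s+5T,w'-y).
$$
Next let $k\ge1$ and $k\ell<|w|\le(k+1)\ell$. Chaining \eqref{e:near} over $k+2$ steps of duration $T$ gives $1\le\ell c_1^k\,p((k+2)T,w'-w)$ for a constant $c_1$. For these $w$ we use $p_D\le p$ and the semigroup property. Altogether,
\begin{align*}
&p_D(s,w',y)+\int_{-\infty}^{2\rho}e^{-|w|}p_D(s,w,y)dw\\
&\qquad\lesssim Q_*\,p(s+5T,w'-y)+\sum_{k\ge1}\ell e^{-k\ell}c_1^k\,p(s+(k+2)T,w'-y).
\end{align*}
Take $s=t-\sigma$ and $w'=X_\sigma$, and apply \eqref{e:hunt} and \eqref{e:over}. For $t'\ge t$ we have $\E_x[p(t'-\sigma,X_\sigma-y);\sigma<t]\le p(t',r)$. So Lemma \ref{L:reg}(i) yields
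$$
p_D(t,x,y)\lesssim\Big(Q_*+\sum_{k\ge1}\ell e^{-k\ell}c_2^k\Big)p(t,r),
$$
where $c_2$ does not depend on $\ell_0$. If $e^{\ell_0}\ge2c_2$, the sum is $\lesssim\ell e^{-\ell}\lesssim1/\ell\lesssim Q_*$.\qed

\noindent{\bf Proof of Theorem \ref{T:main}.}
Suppose $t\le2$, so that $T\asymp t$. Propositions \ref{P:up} and \ref{P:small} give $p_D(t,x,y)\asymp Q_T(x)Q_T(y)p(t,x-y)$. If $x_*\ne x$, then $Q_T(x)\asymp1\asymp Q_T(x_*)$. By Lemma \ref{L:jump}, $Q_T$ may be replaced by the survival probability at $x_*$ and at $y$.

Suppose $t\ge2$, so that $T\ge1$. By Lemma \ref{L:escape}, $Q_T(z)\asymp\P_z(\tau_D>T)$ for all $z\in D$. If $x_*=x$, use Propositions \ref{P:up} and \ref{P:large}. Otherwise use Proposition \ref{P:opp}, after a reflection if necessary.\qed

\begin{remark}\label{R:sharp}{\rm
(i) \emph{$T$ cannot be replaced by $t$.} Let $d=2$, $m=1$ and $D=\{|z|>1\}$. Fix $x\in D$ and let $|y|=t\to\infty$. Then $T\asymp1$, so $p_D(t,x,y)\asymp p(t,x-y)$. However, $\P_x(\tau_D>t)\asymp1/\log t$ by Theorem \ref{T:surv}.

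(ii) \emph{The constants must depend on $M$.} Let $D=\{|z|<1\}\cup\{|z|>2\}$, $x=0$, $3<|y|<4$ and $t=\mu^{2-\alpha}$, and let $m\to\infty$. By scaling, \eqref{e:near} and \eqref{e:ball}, the right-hand side of \eqref{e:main} is bounded below. The integral of the left-hand side over these $y$ is at most the probability of a jump of length at least $1$ before time $t$. This tends to $0$ by \eqref{e:j} and scaling.

(iii) \emph{Fatness cannot be omitted for small $t$.} Let $m=1$, $D=B(0,\eps)\cup\{|z|>1\}$, $x=y=0$ and $t=k\eps^\alpha\le1$. By \eqref{e:ball}, $q:=\P_0(\tau_{B(0,\eps)}>t/2)\ge c(k)>0$. The Cauchy--Schwarz inequality gives $p_D(t,0,0)\gtrsim q^2\eps^{-d}$, while $\P_0(\tau_D>t)\le q+ct\le2q$ for small $\eps$. So the ratio of the two sides of \eqref{e:main} is $\gtrsim k^{d/\alpha}$, and $k$ is arbitrary.}
\end{remark}

\section{$C^{1,1}$ open sets and Green function estimates}\label{S:7}

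We return to general $m\in(0,M]$. Constants may now depend on $r_0,\Lambda_0,R$. We abbreviate $\Phi_m,H_m,\delta_D$ to $\Phi,H,\delta$, and note that $H(2r+1)\lesssim H(r)$.

\medskip\noindent{\bf Proof of Theorem \ref{T:C11}.}
The set $D$ is $(\kappa,r)$-fat at every point and for every $r>0$, with $\kappa=\kappa(d,r_0,\Lambda_0,R)$. We claim that for all $s>0$ and $z\in D$,
\begin{equation}\label{e:V}
\P_z(\tau^m_D>s)\asymp b_s(z)\,\frac{H(\delta(z)\wedge\ell_m(s))}{H(\ell_m(s))}.
\end{equation}
For $s\le R^\alpha$, \cite[Theorem 1.1(i)]{CKS1} states that
$$
b_s(z)b_s(w)p^m(s,z-w)\lesssim p^m_D(s,z,w)\lesssim b_s(z)b_s(w)p^m(s,(z-w)/16).
$$
Integrating in $w$ gives \eqref{e:V} in this range. For $s\ge R^\alpha$ we use Theorem \ref{T:surv}. Since $D^c$ contains a ball of radius $\gtrsim1$, we have ${\cal R}\lesssim1$, and hence $h\asymp H$. Since also $\big||z|-\delta(z)\big|\le R$, \eqref{e:V} follows.

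Now apply Theorem \ref{T:main} with $1\vee MR^\alpha$ in place of $M$. We have $t\wedge M^{-1}\le T\le t$, so $b_T\asymp b_t$. Moreover $\delta(x_*)\asymp\delta_*$ and $b_t(x_*)\asymp b_t(x)$. Substituting \eqref{e:V} into \eqref{e:main} proves the theorem.\qed

\noindent{\bf Proof of Theorem \ref{T:green}.}
Let $r:=|x-y|$ and $V_s(z):=\P_z(\tau^m_D>\Phi(s))$. For $t\ge\Phi(r)$ we have $T_m(t,r)=t$ and $p^m(t,r)\asymp\ell_m(t)^{-d}$. By \eqref{e:main} and the substitution $t=\Phi(s)$,
$$
\int_{\Phi(r)}^\infty p^m_D(t,x,y)dt\asymp J:=\int_r^\infty V_s(x_*)V_s(y)\frac{\Phi(s)}{s^{d+1}}ds\gtrsim V_r(x_*)V_r(y)\frac{\Phi(r)}{r^d}.
$$

We next show that the times $t\le\Phi(r)$ contribute $\lesssim J$. The function $\sqrt{\Phi(v)}/v^d$ is nonincreasing, and $\Phi(v)/v^\alpha$ is nondecreasing. So for $1\le s\le r$,
$$
H(r)-H(s)\lesssim s^{-d}\sqrt{\Phi(s)\Phi(r)}\lesssim H(s)\sqrt{\Phi(r)/\Phi(s)}.
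$$
Together with \eqref{e:V}, this gives $V_s\lesssim\sqrt{\Phi(r)/\Phi(s)}\,V_r$ for all $0<s\le r$. By \eqref{e:main}, it is therefore enough to prove that
$$
\int_0^{\Phi(r)}\frac{p^m(t,r)}{T_m(t,r)}dt\lesssim r^{-d}.
$$
By scaling we may take $m=1$ here. By \eqref{e:small}, the times $t\le1$ contribute $\lesssim j(r)(1\wedge\Phi(r))\lesssim r^{-d}$. If $r>1$, the other times contribute at most a constant times
$$
\int_1^{r^2}r^2t^{-2-d/2}\big(e^{-cr}+e^{-cr^2/t}\big)dt\lesssim r^{-d}.
$$
Thus $G^m_D(x,y)\asymp J$.

By \eqref{e:V}, the part of $J$ over $s\le1$ is comparable to the integral in the theorem. In the part over $s\ge r\vee1$ we substitute $v=H(s)$. Note that $H(\infty)=\infty$, because $d\le2$ and $m>0$. This part is then comparable to
$$
b_1(x)b_1(y)\int_{v_3}^\infty\Big(1\wedge\frac{v_1}v\Big)\Big(1\wedge\frac{v_2}v\Big)dv,
$$
where $v_1:=H(\delta_*)$, $v_2:=H(\delta(y))$ and $v_3:=H(r\vee1)$. From $|x|\le|y|$ we get $v_1\vee v_3\lesssim v_2$. From $\delta(y)\le\delta_*+r+R$ we get $v_2\lesssim v_1\vee v_3$. So the last integral is at most $v_1+v_1v_2/(v_1\vee v_3)\lesssim v_1$, and it is at least $\int_{cv_2}^\infty v_1v_2v^{-2}dv\gtrsim v_1$. This completes the proof.\qed

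\end{document}
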